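\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\operatorname{\mathbf{E}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\arr}{\overset{r}{\rightarrow}}
\newcommand{\GR}{\mathrm{GR}}

\title{Canonical Ramsey: shape-independent dimensions\\ for simplices, metric spaces and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
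\maketitle

\begin{abstract}
Fang, Ge, Shu, Xu, Xu and Yang proved that every finite coloring of $\E^4$ contains a monochromatic or a rainbow copy of any given triangle. Here the dimension depends neither on the number of colors nor on the triangle. The first kind of independence has since been established for all Ramsey sets. We prove the second kind for configurations with arbitrarily many points.
\begin{enumerate}
\item For every simplex $\cS$ and every $k$ there is a single dimension in which every finite coloring without a monochromatic copy of $\cS$ contains rainbow copies of \emph{all} simplices with $k$ vertices. More generally, $\cS$ may be a product of simplices, and the rainbow target may range over all nondegenerate affine images of an arbitrary finite set.
\item In the maximum norm the shape is irrelevant on both sides: one dimension serves for all metric spaces with $k$ points.
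\end{enumerate}
Our main tool is a structure theorem for Euclidean colorings without a rainbow copy of a given set. No measurability is assumed. The theorem replaces the coloring by continuous color densities, one of which is large at each point, and this makes equivariant topology applicable.
\end{abstract}

\section{Introduction}
\subsection{Background}
A finite set $\cS$ is \emph{Ramsey} if, for every $r$, all $r$-colorings of a Euclidean space of large enough dimension contain a monochromatic congruent copy of $\cS$. The notion is due to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}. Frankl and R\"odl~\cite{FR} showed that simplices are Ramsey, K\v{r}\'i\v{z}~\cite{Kriz} did the same for orbits of finite soluble groups, and an algebraic classification was recently given in~\cite{OAIclass}.

The dimension in this definition must grow with $r$. Mao, Ozeki and Wang~\cite{MOW} introduced a version in which it need not. We write
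\[
\E^n\arr(\cS;\cK)_{\GR}
\]
if each coloring $\chi:\E^n\to[r]$ has a monochromatic copy of $\cS$ or a \emph{rainbow} copy of $\cK$, that is, one whose points have distinct colors. Copies are always isometric, and a simplex is an affinely independent set. Following Geh\'er, Sagdeev and T\'oth~\cite{GST}, we call $\cS$ \emph{canonically Ramsey} if one value of $n$ satisfies $\E^n\arr(\cS;\cS)_{\GR}$ for all $r$.

\subsection{Known results and the dependence on the shape}
Building on~\cite{CX,GST}, Fang, Ge, Shu, Xu, Xu and Yang~\cite{Fang} showed that triangles, rectangles and some tetrahedra are canonically Ramsey, and conjectured the same for all Ramsey sets. Ge, Shu, Xu and Yu~\cite{GSXY} proved this for simplices. Randall Shaw proved it for cuboids, products of simplices and regular polygons of prime order~\cite{Shaw1,Shaw2,Shaw3}. Sagdeev~\cite{Sag} then settled the conjecture: if $\cS$ and $\cK$ are Ramsey, then $\E^n\arr(\cS;\cK)_{\GR}$ for some $n=n(\cS,\cK)$ and all $r$.

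These general theorems do not recover the full strength of the triangle theorem of~\cite{Fang}, where $n=4$ works for all triangles at once. They let the dimension grow as the target flattens or as one of its edges shrinks. This leaves the following question.

\begin{ques}\label{ques}
Can the dimension be chosen independently of the shape and size of the rainbow target?
\end{ques}

There is a basic difficulty. The usual arguments turn the absence of rainbow copies into monochromatic structure at the scale of the edges or heights of the target. When these are tiny, such structure is far too small to contain $\cS$.

\subsection{Our contributions}
We give a positive answer for all simplices, and more generally for all sets of a given affine type.

\begin{defn}
A finite set $\cK$ has \emph{affine spread at most $\Lambda$} if some injective affine map of its affine hull sends $\cK$ to a Euclidean set with all pairwise distances in $[1,\Lambda]$.
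\end{defn}

Every finite set has finite affine spread, and the spread is unchanged by invertible affine maps. One can take $\Lambda=1$ for every simplex, and $\Lambda=\sqrt d$ for every $d$-dimensional parallelepiped.

\begin{theorem}\label{thm:affine}
Let $\cS_1,\dots,\cS_t$ be simplices, let $k\ge2$ and let $\Lambda\ge1$. There exists $n_0=n_0(\cS_1,\dots,\cS_t,k,\Lambda)$ such that
\[
\E^{n_0}\arr(\lambda_1\cS_1\times\dots\times\lambda_t\cS_t;\ \cK)_{\GR}
\]
for all $r$, all $\lambda_1,\dots,\lambda_t>0$, and all $k$-point sets $\cK$ of affine spread at most $\Lambda$.
\end{theorem}

The set $\cK$ need not be Ramsey, or even spherical. For example, there is $n=n(k)$ such that every finite coloring of $\E^n$ with no monochromatic unit distance contains a rainbow copy of every simplex with $k$ vertices. The theorem also shows that a product of simplices is canonically Ramsey in a dimension that is unaffected by rescaling its factors separately.

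When the rainbow target is a simplex, we can allow more monochromatic targets. Call a set \emph{toral} if it has the form $\kappa(G)$, where $G=\Z_p^a$ for a prime $p$ and the Euclidean distance $\|\kappa(g)-\kappa(h)\|$ depends only on $g-h$. Subsets of toral sets are \emph{subtoral}; this class was studied by Bukh and Karasev~\cite{BK}. It contains all products of simplices and all powers of regular polygons of prime order.

\begin{theorem}\label{thm:toral}
Let $\cS$ be subtoral and let $k\ge2$. There exists $n_0=n_0(\cS,k)$ such that
\[
\E^{n_0}\arr(\cS;\cT)_{\GR}
\]
for all $r$ and all simplices $\cT$ with $k$ vertices.
\end{theorem}

Let $\R^n_\infty$ denote $\R^n$ with the maximum norm. It was shown in~\cite{GST} that each finite metric space is canonically Ramsey in $\R^n_\infty$ for some $n$ depending on the space. We show that only the number of points matters.

\begin{theorem}\label{thm:metric}
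For every $k\ge2$ there exists $n_0=n_0(k)$ such that
\[
\R^{n_0}_\infty\arr(\cS;\cT)_{\GR}
\]
for all $r$ and all metric spaces $\cS,\cT$ with $k$ points.
\end{theorem}

The two Euclidean theorems rest on the following structure theorem. It says that a coloring without a rainbow copy of $\cK$ has a continuous model in which some color is heavy at every point. For a family $(F_c)_{c\in[r]}$ and a set $C\subseteq[r]$ we write $F_C=\sum_{c\in C}F_c$.

\begin{theorem}\label{thm:heavy}
For $k\ge2$ and $\Lambda\ge1$ there exist $\theta>0$ and $n_1$ with the following property. Let $n\ge n_1$, let $\cK$ be a $k$-point set of affine spread at most $\Lambda$, and let $\chi:\E^{k-1+n}\to[r]$ have no rainbow copy of $\cK$. Then there are continuous functions $F_{i,c}:\E^n\to[0,1]$, for $i\in[k]$ and $c\in[r]$, with $\sum_cF_{i,c}=1$ for each $i$, such that:
\begin{enumerate}
\item[\textup{(1)}] If $\cW\subseteq\E^n$ is finite, $C\subseteq[r]$, and every copy of $\cW$ has at most $q$ points whose color under $\chi$ lies in $C$, then $\sum_{w\in\cW}F_{i,C}(w)\le q$ for all $i$.
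\item[\textup{(2)}] For every $x\in\E^n$ there are $i$ and $c$ with $F_{i,c}(x)\ge\theta$.
\end{enumerate}
If $\cK$ is a simplex, $0<\gamma<1$ and $n\ge n_2(k,\gamma)$, then \textup{(2)} can be replaced by:
\begin{enumerate}
\item[\textup{(2$'$)}] For every $x\in\E^n$ there are $i$ and $C$ with $|C|\le k-1$ and $F_{i,C}(x)\ge1-\gamma$.
\end{enumerate}
\end{theorem}

The functions $F_{i,c}$ may oscillate arbitrarily fast when $\cK$ is small or thin. This does no harm, because we finish with a theorem of Borsuk--Ulam type, which needs only continuity.

Several ingredients come from earlier work. We contract the target and restore its distances by a small orthogonal perturbation, as in~\cite{FR,Fang,GSXY}. We estimate color coincidences one pair at a time, as in~\cite{GST}. The idea of averaging an arbitrary coloring and keeping its continuous part comes from the proof that the plane is not $5$-colorable~\cite{OAIplane}; see also~\cite{Davies,KKV}. We need a version for rainbow configurations, which we prove directly. The use of toral sets to make a continuous map constant on a simplex is due to Bukh and Karasev~\cite{BK}.

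Section~\ref{sec:heavy} proves Theorem~\ref{thm:heavy}, Section~\ref{sec:euclid} proves Theorems~\ref{thm:affine} and~\ref{thm:toral}, and Section~\ref{sec:metric} proves Theorem~\ref{thm:metric}.

\section{Heavy colors: Proof of Theorem~\ref{thm:heavy}}\label{sec:heavy}
\subsection{Notation and auxiliary results}
We write $\Ex$ for expectation. Copies of a configuration are regarded as labeled tuples. We begin with the contraction step.

\begin{prop}\label{prop:contract}
Let $a_1,\dots,a_k$ affinely span $\E^d$, and let $\cK$ be their image under an injective affine map. There are $\delta>0$ and an invertible linear map $B$ of $\E^d$ such that, with $b_i=Ba_i$, the points $(b_i,y_i)$ form a copy of $\cK$ whenever $\|y_i-y_j\|=\delta\|a_i-a_j\|$ for all $i,j$.
\end{prop}

\begin{proof}
Let $A$ be the linear part of the affine map. For small $\delta$ the matrix $A^{\mathsf T}A-\delta^2I$ is positive definite. Let $B$ be its square root.
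\end{proof}

Next we recall three facts about the unit sphere of $\E^n$, $n\ge3$, with its uniform probability measure; see~\cite{AH} for the first two. Let $\Pi_\ell$ be the orthogonal projection onto the spherical harmonics of degree $\ell$. If $(Z,Z')$ is a uniformly random pair of unit vectors with inner product $\tau$, then
\begin{equation}\label{eq:funk}
\Ex u(Z)v(Z')=\sum_{\ell\ge0}P_\ell(\tau)\langle\Pi_\ell u,\Pi_\ell v\rangle,
\end{equation}
where $P_\ell$ is the Gegenbauer polynomial normalized by $P_\ell(1)=1$. Laplace's formula states that $P_\ell(\tau)=\Ex(\tau+\mathrm{i}\xi\sqrt{1-\tau^2})^\ell$, where $\xi$ is a coordinate of a uniform unit vector in $\E^{n-1}$. Therefore
\begin{equation}\label{eq:laplace}
|P_\ell(\tau)|\le\Ex\bigl(\tau^2+(1-\tau^2)\xi^2\bigr)^{\ell/2}\le1,\qquad \Ex\xi^2=\frac1{n-1}.
\end{equation}
Finally, a spherical harmonic $h$ of degree $\ell$ satisfies $\|h\|_4\le3^{\ell/2}\|h\|_2$ by hypercontractivity~\cite{Beckner}. By duality, if $0\le u\le1$ has mean $\bar u$, then
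\begin{equation}\label{eq:hyper}
\|\Pi_\ell u\|_2\le3^{\ell/2}\|u\|_{4/3}\le3^{\ell/2}\,\bar u^{3/4}.
\end{equation}

\subsection{Overview of the proof}
We first replace $\chi$ by a translation-invariant random coloring, and split each color indicator into a part that moves continuously under translations and a remainder. Lemma~\ref{lem:tilt} shows that a tiny random rotation of a copy of $\cK$ averages the remainder away. Hence the continuous parts still forbid rainbow copies (Proposition~\ref{prop:transfer}).

The continuous parts have measurable versions, so we can integrate them over small random perturbations of the contracted copy $(b_i)$. The function $F_{i,c}(x)$ is the resulting density of color $c$ near $(b_i,x)$. Two vertices of the perturbed copy must often share a color, and Lemma~\ref{lem:pair} shows that this forces a heavy color. For simplices, Lemma~\ref{lem:count} makes the vertices almost independent, which gives~(2$'$).

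\subsection{The continuous part of a coloring}
Let $N=k-1+n$ with $n\ge3$. Let $\Omega$ be the closure of the set of translates of $\chi$ in the compact space $[r]^{\E^N}$. On any finite set, each $\omega\in\Omega$ agrees with a translate of $\chi$. In particular, $\omega$ has no rainbow copy of $\cK$. By the Markov--Kakutani theorem, $\Omega$ carries a translation-invariant Radon probability measure $\mu$.

Let $H$ be the real space $L^2(\mu)$, and let $f_c$ be the indicator of the event $\omega(0)=c$. Translations give commuting orthogonal operators $T^x$ on $H$, with $T^xf_c$ the indicator of $\omega(x)=c$. Define
\[
H_*=\{f\in H:\ x\mapsto T^xf\text{ is norm-continuous on }\E^N\}.
\]
This is a closed invariant subspace containing the constants. It is closed under taking positive parts and under products of bounded elements.

The orthogonal projection $Q$ onto $H_*$ commutes with all $T^x$. It also preserves nonnegativity: if $f\ge0$, then $(Qf)_+\in H_*$ is at least as close to $f$ as $Qf$ is, so the two coincide. Put
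\[
g_c=Qf_c,\qquad h_c=f_c-g_c.
\]
Then $g_c\ge0$ and $\sum_cg_c=1$.

For a nonzero vector $e$, let $H_e$ be the closed invariant subspace of those $f$ for which $s\mapsto T^{se}f$ is norm-continuous on $\R$. The second half of the next proof is a case of a decomposition of de Leeuw and Glicksberg~\cite{dLG}.

\begin{lemma}\label{lem:good}
There is a countable family of linear hyperplanes such that the following holds for each nonzero vector $e$ outside their union. For every $\varepsilon>0$ there is a finitely supported real random variable $y$ with $|y|<\varepsilon$ and $\|\Ex T^{ye}h_c\|<\varepsilon$ for all $c$.
\end{lemma}

\begin{proof}
The projection $Q_e$ onto $H_e$ commutes with all translations, so it preserves every $H_{e'}$. Thus the projections $Q_e$ commute with each other. If $e_1,\dots,e_N$ is a basis, then $Q_{e_1}\cdots Q_{e_N}=Q$.

Say that a set of vectors is in general position if any $N$ or fewer of them are independent. For a finite set $J$ in general position, we obtain $\sum_{e\in J}Q_e\le N-1$ as operators on $H_*^\perp$. Hence
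\[
\sum_{e\in J}\|Q_eh_c\|^2\le(N-1)\|h_c\|^2.
\]
For each $m\ge1$, a maximal subset of $\{e:\|Q_eh_c\|\ge1/m\}$ in general position is therefore finite, and by maximality this set of vectors is covered by finitely many hyperplanes. Outside all these hyperplanes we have $h_c\perp H_e$ for every $c$.

Fix such an $e$ and a color $c$. Let $D_\rho$ be the closed convex hull of $\{T^{se}h_c:|s|<\rho\}$, and let $u_\rho$ be its element of least norm. Then
\[
\|u-u_\rho\|^2\le\|u\|^2-\|u_\rho\|^2\qquad(u\in D_\rho).
\]
As $\rho$ decreases to $0$, the norms $\|u_\rho\|$ increase to a limit. So $u_\rho$ converges to some $u_0\in\bigcap_\rho D_\rho$. For $|s|<\rho/2$, both $u_0$ and $T^{se}u_0$ lie in $D_\rho$, and hence within $(\|u_0\|^2-\|u_\rho\|^2)^{1/2}$ of $u_\rho$. Thus $u_0\in H_e$. Since $D_\rho\perp H_e$, we get $u_0=0$.

This gives the required variable for one color, with $\varepsilon/r$ in place of $\varepsilon$. The operators $\Ex T^{ye}$ are commuting contractions, so a sum of $r$ independent variables works for all colors.
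\end{proof}

Call the vectors $e$ in Lemma~\ref{lem:good} \emph{good}. A copy of $\cK$ is \emph{generic} if some good vector is orthogonal to its affine hull. Generic copies are dense among all copies.

\begin{lemma}\label{lem:tilt}
Let $(x_1,\dots,x_k)$ be a generic copy of $\cK$, let $L$ be a nonconstant affine function on its affine hull, and let $\varepsilon>0$. There is a finitely supported random generic copy $(x_1',\dots,x_k')$ such that $\|x_i'-x_i\|<\varepsilon$ for all $i$, $x_i'=x_i$ whenever $L(x_i)=0$, and
\[
\bigl\|\Ex T^{x_j'-x_i'}f_c-T^{x_j-x_i}g_c\bigr\|<\varepsilon
\]
for all $c$ and all $i,j$ with $L(x_i)\ne L(x_j)$.
\end{lemma}

\begin{proof}
Rescale $L$ so that its gradient $w$ in the affine hull is a unit vector. The space $V$ of vectors orthogonal to the hull has dimension at least $3$, and lies in none of the exceptional hyperplanes.

Let $t$ be large. Choose a uniform unit vector $e_0\in V$, and then independent uniform unit vectors $e_1,\dots,e_t\in V\cap e_0^\perp$. Each of $e_0$ and $e_a-e_b$, for $1\le a<b\le t$, has a rotation-invariant law on $V\setminus\{0\}$. We may therefore fix a choice for which they are all good.

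Let $a$ be uniform in $[t]$, and let $y$ be an independent small random variable, to be chosen below. Set
\[
x_i'=x_i+L(x_i)\Bigl(\bigl(\sqrt{1-y^2}-1\bigr)w+ye_a\Bigr).
\]
This rotates $w$ towards $e_a$, so it gives a copy of $\cK$. The copy is generic because $e_0$ remains orthogonal to it.

Let $\lambda=L(x_j)-L(x_i)\ne0$. The only part of $x_j'-x_i'$ that depends on $a$ is $\lambda ye_a$. Hence
\[
\bigl\|\Ex T^{x_j'-x_i'}h_c\bigr\|^2
\le\Ex_y\Bigl\|\frac1t\sum_{a=1}^tT^{\lambda ye_a}h_c\Bigr\|^2
\le\frac1t+\max_{a\ne b}\bigl\|\Ex_yT^{\lambda y(e_a-e_b)}h_c\bigr\|.
\]
Only finitely many vectors $\lambda(e_a-e_b)$ occur, and all are good. Apply Lemma~\ref{lem:good} to each of them, and let $y$ be the independent sum of the resulting variables. Then $|y|$ and the last maximum can both be made arbitrarily small. Since $f_c=g_c+h_c$ and $g_c\in H_*$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:transfer}
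For each copy $(x_1,\dots,x_k)$ of $\cK$, we have almost surely
\begin{equation}\label{eq:pairs}
\sum_{i<j}\sum_c(T^{x_i}g_c)(T^{x_j}g_c)\ge1.
\end{equation}
If $\cK$ is a simplex and $C_1,\dots,C_k\subseteq[r]$ are pairwise disjoint, then almost surely
\begin{equation}\label{eq:product}
\prod_{i=1}^kT^{x_i}g_{C_i}=0.
\end{equation}
\end{prop}

\begin{proof}
By continuity we may assume that the copy is generic.

Let $\psi\in H_*$ with $0\le\psi\le1$. Apply Lemma~\ref{lem:tilt} with a function $L$ that separates the points $x_i$. No copy of $\cK$ is rainbow, so for every outcome $(x_i')$ we have
\[
\int\psi\,d\mu\le\sum_{i<j}\sum_c\int(T^{-x_i'}\psi)\,f_c\,(T^{x_j'-x_i'}f_c)\,d\mu .
\]
Replace $T^{-x_i'}\psi$ by $T^{-x_i}\psi$, take expectations, and let $\varepsilon\to0$. The integrals on the right become $\int(T^{-x_i}\psi)f_c(T^{x_j-x_i}g_c)\,d\mu$. The product of the two outer factors lies in $H_*$, so we may also replace $f_c$ by $g_c$. If $\Sigma$ denotes the left side of~\eqref{eq:pairs}, this gives $\int\psi(1-\Sigma)\,d\mu\le0$. Taking $\psi=(1-\Sigma)_+$ proves~\eqref{eq:pairs}.

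For~\eqref{eq:product}, we show by induction on $j$ that every generic copy satisfies
\[
\int\prod_{i\le j}T^{x_i}g_{C_i}\prod_{i>j}T^{x_i}f_{C_i}\,d\mu=0.
\]
The case $j=0$ holds because there are no rainbow copies. For the step from $j-1$ to $j$, affine independence gives a function $L$ that vanishes at every vertex except $x_j$. Lemma~\ref{lem:tilt} then moves only $x_j$, and $\Ex T^{x_j'}f_{C_j}\to T^{x_j}g_{C_j}$ in $H$ as $\varepsilon\to0$. Averaging the identity for $j-1$ over the generic copies $(x_i')$ gives the identity for $j$. When $j=k$, the integrand is nonnegative, and~\eqref{eq:product} follows.
\end{proof}

\subsection{Two lemmas on random copies}
We now construct the perturbations. A \emph{fractional coloring} of $\E^n$ is a finite family of nonnegative Borel functions with sum $1$.

\begin{lemma}\label{lem:pair}
For $k\ge2$, $\Lambda\ge1$ and $\eta>0$ there are $\theta>0$ and $n_1$ such that the following holds. Let $n\ge n_1$, and let $a_1,\dots,a_k$ have pairwise distances in $[1,\Lambda]$. There is a random copy $(Y_1,\dots,Y_k)$ of $(a_1,\dots,a_k)$ in $\E^n$ such that each $Y_i$ has a density and, for all $i\ne j$ and all fractional colorings $(u_c)$ and $(v_c)$,
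\[
\sum_c\Ex u_c(Y_i)v_c(Y_j)\ge\eta\quad\Longrightarrow\quad\max_c\Ex u_c(Y_i)\ge\theta .
\]
\end{lemma}

\begin{proof}
All constants below depend only on $k,\Lambda,\eta$. Place the points in $\E^{k-1}\times\{0\}\subseteq\E^k$ with $a_1=0$. Let $o$ be uniform in the unit ball centered at $(0,\dots,0,2)$. Let $U:\E^k\to\E^n$ be an independent uniformly random linear isometry, and put
\[
Y_i=U(a_i-o),\qquad R_i=\|Y_i\|\in[1,\Lambda+3].
\]

Fix $i\ne j$. Let $\rho\ge1$ be the distance from $o$ to the line $a_ia_j$, and let $z$ be the coordinate of its projection on that line. If $\phi$ is the angle between $Y_i$ and $Y_j$, then
\[
\sin\phi=\frac{\rho\,\|a_i-a_j\|}{R_iR_j}\ge(\Lambda+3)^{-2}.
\]
The pair $(z,\rho)$ has a bounded density. The map $(z,\rho)\mapsto(R_i,R_j)$ is injective, and its Jacobian has absolute value $\sin\phi$. So $(R_i,R_j)$ has a bounded density. In particular, the rotation-invariant vector $Y_i$ has a density.

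Let $\mathcal G$ be the event that the marginal densities of $R_i$ and $R_j$, evaluated at $R_i$ and $R_j$, are both at least $\eta/(8(\Lambda+2))$. It fails with probability at most $\eta/4$. On $\mathcal G$, the law of $(R_i,R_j)$ is at most a constant $D$ times the product of its marginals.

Since $\tau=\cos\phi$ is bounded away from $\pm1$, there are constants $m$ and $n_1$ such that, by~\eqref{eq:laplace},
\[
|P_\ell(\tau)|\le\Bigl(\frac{1+\tau^2}2\Bigr)^{\ell/2}+\frac2{n-1}\le\frac\eta4\qquad(\ell>m,\ n\ge n_1).
\]
Write $u_{c,R}(Z)=u_c(RZ)$ for unit vectors $Z$, and let $\bar u_c(R)$ be the mean of this function. Use the same notation for $v_c$.

The complement of $\mathcal G$ contributes at most $\eta/4$ to $\sum_c\Ex u_c(Y_i)v_c(Y_j)$. On $\mathcal G$, condition on $o$ and expand by~\eqref{eq:funk}. The degrees $\ell>m$ contribute at most
\[
\frac\eta4\sum_c\|u_{c,R_i}\|_2\|v_{c,R_j}\|_2\le\frac\eta4\sum_c\bigl(\bar u_c(R_i)\bar v_c(R_j)\bigr)^{1/2}\le\frac\eta4 .
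\]
Put $\alpha_c=\Ex u_c(Y_i)$, $\beta_c=\Ex v_c(Y_j)$ and $D'=D(m+1)3^{m/2}$. By~\eqref{eq:hyper}, the bound on the law of $(R_i,R_j)$ and Jensen's inequality, the degrees $\ell\le m$ contribute at most
\[
D'\sum_c\Ex\bigl[\bar u_c(R_i)^{3/4}\bigr]\Ex\bigl[\bar v_c(R_j)^{1/2}\bigr]
\le D'\sum_c\alpha_c^{3/4}\beta_c^{1/2}\le D'\max_c\alpha_c^{1/4}.
\]
Thus $\theta=(\eta/(2D'))^4$ has the required property.
\end{proof}

\begin{lemma}\label{lem:count}
For $n$ large in terms of $k$, there is a random regular simplex $(Y_1,\dots,Y_k)$ of side $\sqrt2$ in $\E^n$ such that each $Y_i$ has a density and, for all Borel functions $u_i:\E^n\to[0,1]$,
\[
\Ex\prod_{i=1}^ku_i(Y_i)=\prod_{i=1}^k\Ex u_i(Y_i)+O_k(n^{-1/4}).
\]
\end{lemma}

\begin{proof}
Choose $R_1,\dots,R_k$ independently and uniformly in $[1,1+1/n]$. The matrix with diagonal entries $R_i^2$ and off-diagonal entries $(R_i^2+R_j^2)/2-1$ is entrywise within $3/n$ of the identity, so it is positive definite. Let $(Y_i)$ be a uniformly rotated tuple with this Gram matrix. Then $\|Y_i-Y_j\|^2=2$ for $i\ne j$, and each $Y_i$ has a density.

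Condition on the radii and put $Z_i=Y_i/R_i$. Given $Z_1,\dots,Z_{i-1}$, we have $Z_i=w+(1-\|w\|^2)^{1/2}\zeta$. Here $w$ is a determined vector of length $O_k(1/n)$ in their span, and $\zeta$ is a uniform unit vector orthogonal to that span. Let $Z_i'$ be a conditionally independent copy of $Z_i$. The pair $(Z_i,Z_i')$ is rotation-invariant, and $\tau=\langle Z_i,Z_i'\rangle$ satisfies $\Ex\tau^2=O_k(1/n)$.

Let $u$ be a $[0,1]$-valued function on the sphere. By~\eqref{eq:funk} and~\eqref{eq:laplace},
\[
\Ex\bigl(\Ex[u(Z_i)\mid Z_1,\dots,Z_{i-1}]-\bar u\bigr)^2
=\sum_{\ell\ge1}\Ex P_\ell(\tau)\,\|\Pi_\ell u\|_2^2
\le\Bigl(\Ex\tau^2+\frac1{n-1}\Bigr)^{1/2}.
\]
So for $i=k,k-1,\dots,1$ in turn we may replace $u_i(Y_i)$ by its spherical mean $\bar u_i(R_i)$, at a cost of $O_k(n^{-1/4})$. The independence of the radii completes the proof.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:heavy}}
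To obtain~(2), take an injective affine image $(a_i)$ of $\cK$ with distances in $[1,\Lambda]$, and take $\theta$, $n_1$ and $(Y_i)$ from Lemma~\ref{lem:pair} with $\eta=k^{-2}$. To obtain~(2$'$), let $(a_i)$ be the regular simplex of side $\sqrt2$, and take $(Y_i)$ from Lemma~\ref{lem:count}. In both cases Proposition~\ref{prop:contract} gives $\delta>0$ and $b_1,\dots,b_k\in\E^{k-1}$ such that the points
\begin{equation}\label{eq:copy}
(b_i,\ x+\delta Y_i),\qquad i\in[k],
\end{equation}
form a copy of $\cK$ for every $x\in\E^n$.

The map $y\mapsto T^{(b_i,y)}g_c$ is continuous into $L^2(\mu)$, so it has a jointly measurable version $p_{i,c}(y,\omega)$. That is, $p_{i,c}(y,\cdot)=T^{(b_i,y)}g_c$ almost surely for each $y\in\E^n$. We may assume that $(p_{i,c}(\cdot,\omega))_c$ is a fractional coloring for all $i$ and $\omega$. Define
\[
F_{i,c}(x)=\Ex_{Y}\,p_{i,c}(x+\delta Y_i,\omega).
\]
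For every $\omega$ this is the convolution of a bounded function with an integrable one, so it is continuous in $x$. We show that almost every $\omega$ gives the required functions.

\paragraph{Property (1).}
Let $\cW,C,q$ satisfy the hypothesis of~(1). For every $y$ we have $\sum_{w\in\cW}T^{(b_i,w+y)}f_C\le q$ on $\Omega$. Applying $Q$ gives the same inequality for $g_C$. Averaging over $y=\delta Y_i$ shows that $\sum_{w\in\cW}F_{i,C}(w)\le q$ almost surely.

It suffices to consider integers $q$. For each choice of $C$, $q$ and $|\cW|$, take a countable dense subfamily of the tuples $\cW$ that satisfy the hypothesis. Almost every $\omega$ works for all of these, and by continuity it then works for all $\cW$.

\paragraph{Property (2).}
Apply~\eqref{eq:pairs} to the copies~\eqref{eq:copy} and use Fubini's theorem. Almost surely, for every rational $x$ there are $i<j$ with
\[
\sum_c\Ex_Y\,p_{i,c}(x+\delta Y_i,\omega)\,p_{j,c}(x+\delta Y_j,\omega)\ge k^{-2}.
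\]
By Lemma~\ref{lem:pair}, $\max_{i,c}F_{i,c}(x)\ge\theta$. Continuity extends this to all $x$.

\paragraph{Property (2$'$).}
In the same way,~\eqref{eq:product} and Lemma~\ref{lem:count} show that almost surely
\begin{equation}\label{eq:small}
\prod_{i=1}^kF_{i,C_i}(x)=O_k(n^{-1/4})
\end{equation}
for all $x$ and all pairwise disjoint $C_1,\dots,C_k$. Suppose that~(2$'$) fails at $x$. Choose colors $c_1,\dots,c_k$ independently, with $c_i$ distributed according to $(F_{i,c}(x))_c$. Each avoids the previous ones with conditional probability at least $\gamma$, so they are distinct with probability at least $\gamma^k$.

Now assign every color to one of $C_1,\dots,C_k$ uniformly and independently. The expected value of the product in~\eqref{eq:small} is the probability that $c_i\in C_i$ for all $i$, which is at least $(\gamma/k)^k$. This contradicts~\eqref{eq:small} once $n\ge n_2(k,\gamma)$. \qed

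\section{Euclidean configurations: Proofs of Theorems~\ref{thm:affine} and~\ref{thm:toral}}\label{sec:euclid}
\subsection{Notation and auxiliary results}
A finite set $\cW$ is an \emph{$\alpha$-witness} for $\cS$ if every subset of $\cW$ with at least $\alpha|\cW|$ points contains a copy of $\cS$. For a finite group $G$, the join $G^{*(N+1)}$ is the space of formal convex combinations $\sum_{j=0}^Nt_jh_j$ with $h_j\in G$, where $h_j$ is ignored if $t_j=0$. The group acts by translating all the $h_j$. We use three known theorems.

\begin{theorem}[\cite{FR}]\label{thm:FR}
Every simplex has an $\alpha$-witness for every $\alpha>0$.
\end{theorem}

The next statement is K\v{r}\'i\v{z}'s theorem for $\Z_p^a$, in the product form that follows from the Hales--Jewett type theorem of~\cite{KK}.

\begin{theorem}[\cite{Kriz,KK}]\label{thm:Kriz}
For every toral set $\cY$ and every $s$ there are $\lambda>0$ and $N$ such that every $s$-coloring of $\lambda\cY^N$ contains a monochromatic copy of $\cY$.
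\end{theorem}

\begin{theorem}[\cite{Vol}]\label{thm:BU}
Let $G=\Z_p^a$ and $N\ge m(|G|-1)$. Every continuous map $G^{*(N+1)}\to\R^m$ is constant on some orbit of $G$.
\end{theorem}

\subsection{Two lemmas on toral sets}
The first lemma is a form of the weak Knaster property from~\cite{BK}. For our purposes, the bound on $n$ must be independent of the number $J$ of coordinates.

\begin{lemma}\label{lem:knaster}
Use either the Euclidean norm or the maximum norm throughout. Let $G=\Z_p^a$, and let $\kappa:G\to\R^{|G|}$ be such that $\|\kappa(g)-\kappa(h)\|$ depends only on $g-h$. Let $M$ be a positive integer and let $n\ge3M|G|^2$. If $\varphi:\R^n\to\R^J$ is continuous and each of its values has at most $M$ nonzero coordinates, then $\varphi$ is constant on a copy of $\kappa(G)$.
\end{lemma}

\begin{proof}
Take a Vandermonde matrix $A:\R^J\to\R^{2M}$ with distinct nodes. Any $2M$ or fewer of its columns are independent, so $A$ is injective on the values of $\varphi$. Put $N=2M|G|$ and define a continuous map $\Phi:G^{*(N+1)}\to\R^{(N+1)|G|}\subseteq\R^n$ by
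\[
\Phi\Bigl(\sum_jt_jh_j\Bigr)=\bigl(s_0\kappa(h_0),\dots,s_N\kappa(h_N)\bigr).
\]
Here $s_j=\sqrt{t_j}$ for the Euclidean norm, and $s_j=t_j/\max_it_i$ for the maximum norm. In both cases $\|\Phi(gz)-\Phi(g'z)\|=\|\kappa(g)-\kappa(g')\|$ for all $z$ and all $g,g'\in G$. Thus $\Phi$ maps every orbit onto a copy of $\kappa(G)$. Apply Theorem~\ref{thm:BU} to $A\circ\varphi\circ\Phi$.
\end{proof}

The second lemma supplies subtoral witnesses. Its proof combines the simplex witnesses of~\cite{GSXY} with the embeddings of simplices in~\cite{BK,Kar}.

\begin{lemma}\label{lem:witness}
For simplices $\cS_1,\dots,\cS_t$ and $\alpha>0$ there is a group $G=\Z_p^a$ such that, for all $\lambda_1,\dots,\lambda_t>0$, the product $\lambda_1\cS_1\times\dots\times\lambda_t\cS_t$ has an $\alpha$-witness contained in a toral set $\kappa(G)$.
\end{lemma}

\begin{proof}
We first show that a simplex $\cS$ has a $\beta$-witness that is itself a simplex, for every $\beta>0$. By Proposition~\ref{prop:contract}, $\cS$ is congruent to $\{(b_i,\delta e_i)\}$, where $\{b_i\}$ is a simplex and the $e_i$ are orthonormal. Let $\cX$ be a $\beta$-witness for $\{b_i\}$, given by Theorem~\ref{thm:FR}. With orthonormal vectors $e_x$, the simplex $\{(x,\delta e_x):x\in\cX\}$ is a $\beta$-witness for $\cS$.

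Next, suppose that $\cW$ is a $(\beta/2)$-witness for $\cS$ and $\cW'$ is a $\beta2^{-|\cW|-1}$-witness for $\cS'$. Then $\cW\times\cW'$ is a $\beta$-witness for $\cS\times\cS'$. Indeed, in a subset of density $\beta$, at least a $\beta/2$ fraction of the fibers over $\cW'$ contain a copy of $\cS$, and at least a $2^{-|\cW|}$ fraction of these contain the same copy. By induction, there are simplices $\cW_1,\dots,\cW_t$ such that $\prod_s\lambda_s\cW_s$ is an $\alpha$-witness for $\prod_s\lambda_s\cS_s$ for all choices of the $\lambda_s$.

It remains to embed each $\cW_s$ in a product of regular $p$-gons, for all large primes $p$. Rescaling and multiplying these embeddings then gives toral sets with one fixed group $G$.

Write $\cW_s$ as $\{(b_i,\delta e_i)\}$, as above. As $p\to\infty$, any fixed finite subset of a line is approximated by vertices of a regular $p$-gon of radius $\sqrt p$. Doing this in each coordinate gives points $b_i'$ in a product of regular $p$-gons such that
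\[
D_{ij}:=\|b_i-b_j\|^2+2\delta^2-\|b_i'-b_j'\|^2=2\delta^2+o(1)\qquad(i\ne j).
\]
For a set $I$ of indices, let $\sigma_I$ be the indicator of the pairs separated by $I$. These vectors span the space of functions on pairs, because $\sigma_{\{i\}}+\sigma_{\{j\}}-\sigma_{\{i,j\}}$ is twice the indicator of the pair $ij$. Their sum is a positive constant function. Hence, for large $p$, we have $D=\sum_Ic_I\sigma_I$ with all $c_I>0$.

For each $I$, add a regular $p$-gon of side $\sqrt{c_I}$ as a new factor, and send $I$ and its complement to two adjacent vertices. This adds exactly $D_{ij}$ to each squared distance, and gives the required embedding.
\end{proof}

\subsection{Completion of the proofs}
A toral set $\kappa(G)$ has at most $|G|$ points, so we may place it in $\E^{|G|}$ and use Lemma~\ref{lem:knaster}.

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Take $\theta$ and $n_1$ from Theorem~\ref{thm:heavy}, and take $G$ from Lemma~\ref{lem:witness} with $\alpha=\theta/2$. Set
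\[
M=\lceil2k/\theta\rceil,\qquad n=\max\{n_1,\,3M|G|^2\},\qquad n_0=k-1+n.
\]
These numbers depend only on $\cS_1,\dots,\cS_t$, $k$ and $\Lambda$.

Suppose that $\chi:\E^{n_0}\to[r]$ has no monochromatic copy of $\cS=\prod_s\lambda_s\cS_s$ and no rainbow copy of $\cK$. Let $F_{i,c}$ be the functions given by Theorem~\ref{thm:heavy}, and define $\varphi:\E^n\to\R^{kr}$ by
\[
\varphi_{i,c}=(F_{i,c}-\theta/2)_+ .
\]
Since $\sum_{i,c}F_{i,c}=k$, each value of $\varphi$ has at most $M$ nonzero coordinates. By Lemmas~\ref{lem:knaster} and~\ref{lem:witness}, $\varphi$ is constant on some $(\theta/2)$-witness $\cW\subseteq\E^n$ for $\cS$.

Fix $w_0\in\cW$. Property~(2) gives $i$ and $c$ with $F_{i,c}(w_0)\ge\theta$. As $\varphi$ is constant on $\cW$, we have $F_{i,c}(w)\ge\theta$ for every $w\in\cW$. However, every copy of $\cW$ has fewer than $\theta|\cW|/2$ points of color $c$. Property~(1) then gives $\sum_{w\in\cW}F_{i,c}(w)\le\theta|\cW|/2$, a contradiction.
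\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toral}]
By Theorem~\ref{thm:Kriz}, there is a toral set $\cW=\kappa(G)$ every $(k-1)$-coloring of which contains a monochromatic copy of $\cS$. Set
\[
\gamma=\frac1{2k|\cW|},\qquad M=k/\gamma,\qquad n=\max\{n_1,\,n_2(k,\gamma),\,3M|G|^2\},\qquad n_0=k-1+n,
\]
where $n_1$ corresponds to $\Lambda=1$. Suppose that $\chi:\E^{n_0}\to[r]$ has no monochromatic copy of $\cS$ and no rainbow copy of $\cT$. Take functions $F_{i,c}$ satisfying~(1) and~(2$'$), and put $\varphi_{i,c}=(F_{i,c}-\gamma)_+$. By Lemma~\ref{lem:knaster}, $\varphi$ is constant on a copy of $\cW$, which we again call $\cW$.

Fix $w_0\in\cW$, and choose $i$ and $C$ for $w_0$ by~(2$'$). For every $w\in\cW$,
\[
F_{i,C}(w)\ge\sum_{c\in C}\varphi_{i,c}(w)=\sum_{c\in C}\varphi_{i,c}(w_0)\ge1-k\gamma>1-\frac1{|\cW|}.
\]
Since $|C|\le k-1$, no copy of $\cW$ is colored entirely from $C$. This contradicts~(1) with $q=|\cW|-1$.
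\end{proof}

\section{Metric spaces: Proof of Theorem~\ref{thm:metric}}\label{sec:metric}
In the maximum norm, small perturbations in new coordinates leave distances unchanged. This lets us bypass Section~\ref{sec:heavy}. Recall that any finite pseudometric space $(X,d)$ maps isometrically to $\R^{|X|}_\infty$ by $x\mapsto(d(x,x'))_{x'\in X}$.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Embed $\cS$ and $\cT=\{t_1,\dots,t_k\}$ in $\R^k_\infty$. Every combinatorial line in a power of $\cS$ is a copy of $\cS$. By the Hales--Jewett theorem~\cite{HJ}, there is $h=h(k)$ such that every $(k-1)$-coloring of $\cW=\cS^h$ contains a monochromatic copy of $\cS$.

The set $\cW$ lies in a product of $kh$ subsets of $\R$, each with at most $k$ points. Real numbers $s_1\le\dots\le s_k$ embed in $\Z_2^{k-1}$ with the Hamming pseudometric of weights $s_{j+1}-s_j$. Taking the maximum over the factors, we embed $\cW$ in $G=\Z_2^{k(k-1)h}$ with a translation-invariant pseudometric. Therefore Lemma~\ref{lem:knaster} applies to a set containing $\cW$. Put
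\[
n=3k^2|G|^2,\qquad n_0=k+n.
\]

Suppose that $\chi:\R^k_\infty\times\R^n_\infty\to[r]$ has no rainbow copy of $\cT$. Write $\chi_i(y)=\chi(t_i,y)$, and let $\delta$ be half the least distance in $\cT$. If $y_1,\dots,y_k$ lie in a ball of radius $\delta$, then the points $(t_i,y_i)$ form a copy of $\cT$. So on every such ball some $\chi_i$ takes at most $k-1$ values, since otherwise we could choose a rainbow copy greedily.

Let $\rho_i(x)$ be the largest $\rho\in[0,\delta]$ such that $\chi_i$ takes at most $k-1$ values on the open ball of radius $\rho$ about $x$. Each $\rho_i$ is $1$-Lipschitz, and $\max_i\rho_i(x)=\delta$ for every $x$. Define
\[
\varphi_{i,c}(x)=\bigl(\rho_i(x)-\operatorname{dist}(x,\chi_i^{-1}(c))\bigr)_+,
\]
with value $0$ if $\chi_i$ omits $c$. These functions are continuous. For each $i$ and $x$, at most $k-1$ of them are nonzero. By Lemma~\ref{lem:knaster}, $\varphi$ is constant on a copy $\cW'$ of $\cW$.

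Fix $w_0\in\cW'$ and $i$ with $\rho_i(w_0)=\delta$, and let $C=\{c:\varphi_{i,c}(w_0)>0\}$. Then $1\le|C|\le k-1$. For each $w\in\cW'$ some $\varphi_{i,c}(w)$ is positive, so $\rho_i(w)>0$. It follows that $\varphi_{i,\chi_i(w)}(w)>0$, and hence $\chi_i(w)\in C$. Thus $\{t_i\}\times\cW'$ receives at most $k-1$ colors, and it contains a monochromatic copy of $\cS$.
\end{proof}

\section{Concluding remarks}
Our dimensions are large, and we have not tried to optimize them. If $|\cS|\ge2$, any dimension that works for all dilates of a $k$-point set $\cK$ is at least $k-1$, even when $\cK$ is collinear. To see this, tile $\E^n$ periodically by small bricks with at most $n+1$ meeting at a point, and repeat colors only on distant bricks. A sufficiently small set then receives at most $n+1$ colors. Under a stronger assumption on the color classes, a linear bound is correct.

\begin{prop}
If the color classes of a coloring of $\E^{2k-2}$ have uniformly bounded diameters, then it contains a rainbow copy of every simplex with $k$ vertices.
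\end{prop}

\begin{proof}
The Coxeter triangulation of $\E^{k-1}$ of type $\widetilde A_{k-1}$ has vertices of types $1,\dots,k$. Each of its cells is congruent to a fixed cell $(a_1,\dots,a_k)$ by an isometry that preserves types. Take $\delta$ and $b_i$ from Proposition~\ref{prop:contract} for the target simplex, and give a vertex $v$ of type $i$ the color of $(b_i,\delta v)$.

For each color, take the union of the closed barycentric stars of the vertices of that color. These sets cover $\E^{k-1}$ and have uniformly bounded diameters. By Lebesgue's covering theorem, applied to a large cube, $k$ of them have a common point. So some cell has $k$ distinct colors, and this cell gives the required copy.
\end{proof}

We have not answered Question~\ref{ques} in full generality, and two cases remain. The first is to remove the dependence on $\Lambda$ from Theorem~\ref{thm:affine}. Every $k$-point set is a limit of simplices, so our results give arbitrarily accurate rainbow approximations to all $k$-point sets in one dimension. Our method does not give exact copies uniformly for, say, three very close pairs of points on a line.

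The second is to extend Theorem~\ref{thm:toral} to all Ramsey sets $\cS$. Any such extension must include a topological statement. Suppose that the conclusion of that theorem holds for $\cS$ and $k=2^m+1$ in dimension $n$, and let $f:\E^n\to\R^m$ be continuous and periodic under a full-rank lattice. Color $x$ by the cell of the $\varepsilon$-grid that contains $f(x)$. A sufficiently small simplex receives at most $2^m$ colors, so some copy of $\cS$ is monochromatic. Letting $\varepsilon\to0$ shows that $f$ is constant on a copy of $\cS$. We do not know whether every Ramsey set has this Knaster-type property.

\end{document}
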